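\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\calclayout

\begin{document}

\title[Ideals of Borel orbit closures of square-zero matrices]{The defining ideals of Borel orbit closures of square-zero matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field and $B$ the group of invertible upper triangular $N\times N$ matrices over $k$. Melnikov and Rothbach showed that the closure of a $B$-conjugacy class of square-zero upper triangular matrices is the zero set of the entries of $X^2$ and certain minors of $X$. We prove that these polynomials generate the prime ideal of the closure, for every $N$ and in every characteristic. More generally, we give explicit generators for the ideal of any variety of square-zero matrices, triangular or not, that is defined by bounding the ranks of lower left submatrices. As a consequence, we obtain the ideals of the orbital varieties of nilpotent order two in $\mathfrak{sl}_N$ and of their intersections.
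\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A classical problem about a variety of matrices is to decide whether its natural equations generate its ideal. The answer is known for several families. For bounds on the ranks of the lower left submatrices of a generic matrix, Fulton \cite{Fulton} proved that the evident minors suffice. Strickland \cite{Strickland} found the ideals of the closures of $GL_N$-conjugacy classes of square-zero matrices in all characteristics, and Weyman \cite{Weyman} did the same for all nilpotent classes in characteristic zero. In this paper we treat the varieties that combine the two kinds of condition.

Let $k$ be an algebraically closed field and $B\subseteq GL_N$ the group of invertible upper triangular matrices. The group $B$ acts by conjugation on the square-zero matrices with finitely many orbits. These were classified by Melnikov \cite{Melnikov2000} in the upper triangular case, and by Rothbach \cite{Rothbach} and Boos--Reineke \cite{BoosReineke} in general. Their closures include the orbital varieties of nilpotent order two, which correspond to the components of two-column Springer fibers. The singularities of these varieties were studied by Perrin--Smirnov \cite{PerrinSmirnov} and Bender--Perrin \cite{BenderPerrin}, and their multidegrees by Knutson--Zinn-Justin \cite{KZ}.

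Let $X=(x_{ij})$ be the generic $N\times N$ matrix and $S=k[x_{ij}]$. Write $X^{ab}$ for the submatrix with rows $a,\dots,N$ and columns $1,\dots,b$. A \emph{rank array} is a family $r=(r_{ab})$ of nonnegative integers, indexed by $1\leq a\leq N$ and $0\leq b\leq N$, with $r_{a0}=0$. We call $r$ \emph{triangular} if $r_{ab}=0$ whenever $b\leq a$. Put
\[
Y_r=\{\,X \mid X^2=0 \text{ and } \rank X^{ab}\leq r_{ab}\text{ for all }a,b\,\},
\]
and let $I_r\subseteq S$ be the ideal generated by the entries of $X^2$ and the minors of size $r_{ab}+1$ of the matrices $X^{ab}$. Thus $Y_r$ is the zero set of $I_r$.

A square-zero matrix $P$ has a rank array $r(P)=(\rank P^{ab})$, which is triangular exactly when $P$ is upper triangular. In that case the closure of the $B$-orbit of $P$ is $Y_{r(P)}$, by Melnikov \cite{Melnikov2006} and Rothbach \cite{Rothbach}. Both authors obtain the ideal of the closure only up to radical, and Rothbach shows that his equations are generically reduced. This leaves the following question, which to our knowledge has remained open.

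\begin{question}\label{q1}
Is $I_{r(P)}$ a prime ideal for every square-zero upper triangular matrix $P$?
\end{question}

One can ask the same about intersections of orbit closures, and about the scheme of all square-zero upper triangular matrices. These cases are contained in a stronger question.

\begin{question}\label{q2}
Is $I_r$ a radical ideal for every triangular rank array $r$?
\end{question}

For $k=\mathbb{C}$, Boos--Reineke \cite{BoosReineke} showed that $Y_{r(P)}$ is the closure of the orbit of $P$ also when $P$ is not triangular. Here $I_{r(P)}$ is usually not radical, since it need not contain the trace. So the general problem takes a different form.

\begin{question}\label{q3}
Which polynomials generate the ideal of $Y_r$ for an arbitrary rank array $r$?
\end{question}

The main results of the paper answer all three questions, with no restriction on $N$ or on the characteristic of $k$. In Section \ref{sec:notes} we define an ideal $J_r$ by explicit sums of minors, and we show that $J_r=I_r$ when $r$ is triangular. In Section \ref{sec:main} we prove that $J_r$ is always the ideal of $Y_r$, see Theorem \ref{thm:main1}. Hence Questions \ref{q1} and \ref{q2} have affirmative answers, see Theorem \ref{thm:main2}. Section \ref{sec:examples} contains examples and further problems.

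The proof combines several known techniques. We filter $S$ by the shapes of products of minors, as in De Concini--Eisenbud--Procesi \cite{DEP}. This replaces $Y_r$ by unions of Schubert varieties, in the manner of Brion's description of orbit closures at infinity \cite{Brion}. The equations of those unions are controlled by Ramanathan's method of Frobenius splitting \cite{Ramanathan}. Our sums of minors generalize those in \cite{Weyman}, and we handle them as one handles Tanisaki's relations \cite{Tanisaki}. The new steps are Theorem \ref{thm:reduction}, Proposition \ref{prop:linear} and Lemma \ref{lem:moves}.

\section{Some notes on Questions \ref{q1}, \ref{q2}, and \ref{q3}}\label{sec:notes}

We first define the generators that will answer Question \ref{q3}. Intervals such as $[a,b]$ and $(b,N]$ are intervals of integers. For sequences $A$ and $C$ of equal length, $[A|C]$ is the minor of $X$ with rows $A$ and columns $C$. Sets are read in increasing order, and $LA$ denotes $L$ followed by $A$. For sets $A,C\subseteq[1,N]$ of equal size we use the following notation.
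\begin{itemize}
\item $\nu_{ab}(A,C)=|A\cap[a,N]|+|C\cap[1,b]|-|A|$.
\item The pair $(A,C)$ is \emph{allowed} if $\nu_{ab}(A,C)\leq r_{ab}$ for all $a,b$.
\item $[A|C]_{K,h}=\sum_{L\subseteq K,\ |L|=h}[LA|LC]$ for $K\subseteq[1,N]$ and $h\geq0$.
\end{itemize}
In the last sum, the terms in which $L$ meets $A\cup C$ are zero. If an index $l\notin A\cup C$ is added to both $A$ and $C$, then
\begin{equation}\label{eq:add}
\nu_{ab}\text{ changes by }
\begin{cases}
+1&\text{if }a\leq l\leq b,\\
-1&\text{if }b<l<a,\\
\phantom{+}0&\text{otherwise.}
\end{cases}
\end{equation}

Let $J_r\subseteq S$ be the ideal generated by the following polynomials, which we call the \emph{generators}:
\begin{enumerate}[(I)]
\item the minors $[A|C]$ such that $(A,C)$ is not allowed;
\item the sums $[A|C]_{K,h}$ such that, for some $a,b$, there is a decomposition
$(b,N]\setminus(A\cup C)=K\sqcup K'$ with
\begin{equation}\label{eq:gen}
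\nu_{ab}(A,C)+h-|K'|-|K\cap[1,a-1]|>r_{ab}.
\end{equation}
\end{enumerate}
Taking $(a,b)=(1,0)$ and $K'=\emptyset$, we see that $[A|C]_{[1,N],h}$ is a generator for all $A,C$ and $h\geq1$. We call these generators \emph{contractions}. They include $\tr X$ and
\[
[i|j]_{[1,N],1}=x_{ij}\tr X-(X^2)_{ij}.
\]
A minor of size $r_{ab}+1$ of $X^{ab}$ is a generator of type (I). Hence $I_r\subseteq J_r$.

To compute with these sums, fix $A$ and $C$ and set $\Omega=[1,N]\setminus(A\cup C)$.
\begin{itemize}
\item $Q_\Omega=k[\,y_l\mid l\in\Omega\,]/(\,y_l^2\mid l\in\Omega\,)$, with basis $y_L=\prod_{l\in L}y_l$ for $L\subseteq\Omega$.
\item $\eps_h(K)=\sum_{L\subseteq K,\ |L|=h}y_L$ for $K\subseteq\Omega$.
\item $\theta\colon Q_\Omega\to S$ is the linear map with $\theta(y_L)=[LA|LC]$.
\end{itemize}
Then $\theta(y_D\,\eps_h(K))=\pm[A\cup D|C\cup D]_{K,h}$. Since $(1+ty_l)^{-1}=1-ty_l$, for disjoint $K,K'\subseteq\Omega$ we have
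\begin{equation}\label{eq:eps}
\eps_h(K)=\sum_{D\subseteq K'}(-1)^{|D|}\,y_D\,\eps_{h-|D|}(K\cup K').
\end{equation}
Applying this with $K'=\Omega\setminus K$ gives
\begin{equation}\label{eq:complement}
[A|C]_{K,h}\equiv(-1)^h\,[A|C]_{\Omega\setminus K,h}
\end{equation}
modulo the linear span of the contractions.

The next theorem reduces Questions \ref{q1} and \ref{q2} to showing that $J_r$ is radical.

\begin{theorem}\label{thm:reduction}
If $r$ is triangular, then $J_r=I_r$.
\end{theorem}

\begin{proof}
We show that each generator lies in $I_r$. Suppose that $\nu_{ab}(A,C)>r_{ab}$, and expand $[A|C]$ along the rows $A\cap[a,N]$. Every minor on these rows that occurs in the expansion has at least $\nu_{ab}(A,C)$ columns in $[1,b]$. Expanding it along $r_{ab}+1$ of these columns shows that it lies in $I_r$. This deals with type (I).

Now consider a generator of type (II). If $a>b+1$, we may replace $a$ by $b+1$. Indeed $r_{b+1,b}=0$, and the left side of \eqref{eq:gen} does not decrease. So we assume that $a\leq b+1$, and then \eqref{eq:gen} reads $\nu_{ab}(A,C)+h-|K'|>r_{ab}$. Put $H=(b,N]$. By \eqref{eq:eps}, the generator is a signed sum of the polynomials $[A\cup D|C\cup D]_{H,h-|D|}$ with $D\subseteq K'$ and $|D|\leq h$. By \eqref{eq:add}, adding $D$ does not change $\nu_{ab}$. Hence it is enough to prove that
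\[
[A|C]_{H,h}\in I_r\qquad\text{whenever }\nu_{ab}(A,C)+h>r_{ab}.
\]

We work in $S/I_r$, where $X$ is strictly upper triangular and $X^2=0$. Write $X_{A,C}$ for the submatrix with rows $A$ and columns $C$. Since $X_{H,[1,b]}=0$, we have $X_{H,H}X_{H,C}=(X^2)_{H,C}=0$. Also $\det(1+tX_{H,H})=1$. Taking a Schur complement, we get
\[
\sum_{h\geq0}t^h[A|C]_{H,h}
=\det\begin{pmatrix}1+tX_{H,H}&tX_{H,C}\\ X_{A,H}&X_{A,C}\end{pmatrix}
=\det\bigl(X_{A,C}-tX_{A,H}X_{H,C}\bigr).
\]
Consider the column of the last matrix with index $j\in C$. If $j\leq b$, it equals $X_{A,j}$. If $j>b$, then $X^2=0$ shows that it equals
\[
X_{A,j}+t\sum_{l\leq b}x_{lj}\,X_{A,l}.
\]
So the coefficient of $t^h$ lies in the ideal generated by the minors $[A|C']$ with $|C'\cap[1,b]|=|C\cap[1,b]|+h$. For such a minor $\nu_{ab}(A,C')=\nu_{ab}(A,C)+h>r_{ab}$, so it lies in $I_r$ by the first paragraph.
\end{proof}

\section{Square-zero matrices and flag varieties}\label{sec:main}

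Throughout this section $r$ is an arbitrary rank array. We put $V=k^N$, with standard basis $e_1,\dots,e_N$ and dual basis $e_1^*,\dots,e_N^*$, and we let $V_b$ be the span of $e_1,\dots,e_b$. We identify matrices with elements of $V\otimes V^*$.

\subsection{Schubert varieties attached to a rank array}\label{sec:schubert}

For $1\leq s\leq N$ we fix the following notation.
\begin{itemize}
\item $F_s$ is the variety of pairs $(U,W)\in\Gr_s(V)\times\Gr_s(V^*)$ such that $W$ annihilates $U$. It is empty if $2s>N$.
\item $\alpha_a(U)$ is the dimension of the image of $U$ in $V/V_{a-1}$.
\item $\beta_b(W)$ is the dimension of the image of $W$ in $V_b^*$.
\item $Z_s$ is the set of $(U,W)\in F_s$ with $\alpha_a(U)+\beta_b(W)-s\leq r_{ab}$ for all $a,b$.
\end{itemize}
When $2s\leq N$, the variety $F_s$ is the variety of partial flags $U\subseteq W^\perp$. The subset $Z_s$ is closed and $B$-stable, so it is a union of Schubert varieties. Disjoint sets $A,C$ of size $s$ give a \emph{coordinate point} of $F_s$, spanned by the $e_i$ with $i\in A$ and the $e_j^*$ with $j\in C$. This point lies in $Z_s$ if and only if $(A,C)$ is allowed.

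Let $u_1,\dots,u_s$ and $w_1,\dots,w_s$ be bases of $U$ and $W$. The value of an $s\times s$ minor $[A|C]$ at $\sum u_i\otimes w_i$ is the product $p_A(U)p_C(W)$ of Pl\"ucker coordinates. This allows us to make two more definitions.
\begin{itemize}
\item $M_s\subseteq S$ is the span of the $s\times s$ minors. We identify it with the space of sections of $\mathcal{O}(1,1)$ on $\Gr_s(V)\times\Gr_s(V^*)$.
\item $R_s\subseteq M_s$ is the subspace of sections that vanish on $Z_s$.
\end{itemize}
For $f\in M_s$ and any $u_i\in V$, $w_i\in V^*$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
f\Bigl(\sum_i u_i\otimes w_i\Bigr)=\sum_{|G|=s}f\Bigl(\sum_{i\in G}u_i\otimes w_i\Bigr).
\end{equation}

\begin{lemma}\label{lem:vanish}
Every element of $R_s$ vanishes on $Y_r$.
\end{lemma}

\begin{proof}
Let $P\in Y_r$. By row and column reduction, $P=g\pi g'$ with $g,g'\in B$ and $\pi=\sum_i e_{a_i}\otimes e_{c_i}^*$ a partial permutation matrix. We have $\rank \pi^{ab}=\rank P^{ab}$. Write $P=\sum u_i\otimes w_i$, where $u_i=ge_{a_i}$ and $w_i=e_{c_i}^*\circ g'$. The $u_i$ are linearly independent and so are the $w_i$. Therefore $P^2=0$ implies that $w_i(u_j)=0$ for all $i,j$.

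A set $G$ of $s$ indices thus gives a point $(U,W)\in F_s$, and
\begin{align*}
\alpha_a(U)+\beta_b(W)-s&=\#\{i\in G\mid a_i\geq a\}+\#\{i\in G\mid c_i\leq b\}-s\\
&\leq\#\{i\in G\mid a_i\geq a,\ c_i\leq b\}\leq r_{ab}.
\end{align*}
So $(U,W)\in Z_s$, and the result follows from \eqref{eq:CB}.
\end{proof}

\subsection{Linear relations among minors}

Our next goal is to determine $R_s$.

\begin{lemma}\label{lem:gens}
Every generator of degree $s$ lies in $R_s$.
\end{lemma}

\begin{proof}
Let $(U,W)\in Z_s$. If $p_A(U)\neq0$ then $\alpha_a(U)\geq|A\cap[a,N]|$, and if $p_C(W)\neq0$ then $\beta_b(W)\geq|C\cap[1,b]|$. This proves the lemma for type (I).

Represent $U$ by an $N\times s$ matrix $u$ and $W$ by an $s\times N$ matrix $w$, so that $wu=0$. In a contraction, expand each Pl\"ucker coordinate along the indices in $L$. The value of the contraction becomes a linear combination of the sums
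\[
\sum_{|L|=h}\det w_{G',L}\,\det u_{L,G}=\det(wu)_{G',G},\qquad |G|=|G'|=h\geq1.
\]
These are zero, so contractions vanish at $(U,W)$.

Finally, suppose that a generator $[A|C]_{K,h}$ of type (II) is nonzero at $(U,W)$. By \eqref{eq:complement}, so is $[A|C]_{\Omega\setminus K,h}$. Hence there are sets $L\subseteq K$ and $L'\subseteq\Omega\setminus K$ of size $h$ with $p_{L\cup A}(U)\neq0$ and $p_{L'\cup C}(W)\neq0$. Since $(\Omega\setminus K)\cap(b,N]=K'$, we obtain
\begin{align*}
\alpha_a(U)&\geq|A\cap[a,N]|+h-|K\cap[1,a-1]|,\\
\beta_b(W)&\geq|C\cap[1,b]|+h-|K'|.
\end{align*}
We add these inequalities and subtract $s=|A|+h$. By \eqref{eq:gen}, the result contradicts $(U,W)\in Z_s$.
\end{proof}

\begin{proposition}\label{prop:linear}
The generators of degree $s$ span $R_s$. In particular, $J_r$ is the ideal generated by $R_1,\dots,R_N$.
\end{proposition}

\begin{proof}
The space $R_s$ is stable under conjugation by diagonal matrices, so we may work in one weight space of $M_s$. Such a weight space is given by disjoint sets $A_0,C_0$ of equal size. Let $\Omega$ and $\theta$ be associated with $(A_0,C_0)$. The weight space has the basis $\theta(y_T)$, where $T\subseteq\Omega$ and $|T|=s-|A_0|$. We order the $y_T$ lexicographically, with $y_l>y_{l'}$ for $l<l'$. Put
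\begin{gather*}
\nu_{ab}(T)=\nu_{ab}(A_0\cup T,\,C_0\cup T),\\
\delta_b(T)=\max_{b\leq b'\leq N}\bigl(|T\cap(b,b']|-|(\Omega\setminus T)\cap(b,b']|\bigr).
\end{gather*}
Call $T$ \emph{admissible} if $\nu_{ab}(T)+\delta_b(T)\leq r_{ab}$ for all $a,b$. We prove two statements.

\smallskip
\noindent{\bf (i)} The $\theta(y_T)$ with $T$ admissible span the weight space modulo the span of the generators.

Let $T$ be a set with $\nu_{ab}(T)+\delta_b(T)>r_{ab}$ for some $a,b$. It suffices to find a homogeneous element of $Q_\Omega$ with leading monomial $y_T$ whose image under $\theta$ is a linear combination of generators. Choose $b'$ at which the maximum defining $\delta_b(T)$ is attained, and set
\[
h=|T\cap(b,b']|,\qquad K'=(\Omega\setminus T)\cap(b,b'],\qquad D=T\setminus(b,b'].
\]
Then $\delta_b(T)=h-|K'|$. Let $A=A_0\cup D$ and $C=C_0\cup D$, and define
\[
K=\begin{cases}
(\Omega\cap(b,N])\setminus(D\cup K')&\text{if }b'\geq a-1,\\
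(\Omega\cap(b,a-1])\setminus(D\cup K')&\text{if }b'<a-1.
\end{cases}
\]
In both cases the $h$ smallest elements of $K$ form the set $T\cap(b,b']$. So $y_D\,\eps_h(K)$ has leading monomial $y_T$, and its image is $\pm[A|C]_{K,h}$.

Suppose that $b'\geq a-1$. Then $K\cap[1,a-1]=T\cap(b,a-1]$, and \eqref{eq:add} gives $\nu_{ab}(A,C)=\nu_{ab}(T)+|T\cap(b,a-1]|$. The left side of \eqref{eq:gen} is therefore $\nu_{ab}(T)+\delta_b(T)$, and $[A|C]_{K,h}$ is a generator of type (II).

Suppose that $b'<a-1$. Then $\nu_{ab}(A,C)=\nu_{ab}(T)+h$. By \eqref{eq:complement}, modulo contractions $[A|C]_{K,h}$ is a signed sum of minors $[LA|LC]$ with $L\subseteq\Omega\setminus(D\cup K)$. For such a set $L$ we have $L\cap(b,a-1]\subseteq K'$. Hence
\[
\nu_{ab}(L\cup A,\,L\cup C)\geq\nu_{ab}(T)+h-|K'|>r_{ab},
\]
and these minors are generators of type (I), up to sign.

\smallskip
\noindent{\bf (ii)} The $\theta(y_T)$ with $T$ admissible are linearly independent modulo $R_s$.

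Let $T$ be admissible. The condition for $(a,b)=(1,0)$ says that $\delta_0(T)=0$. Read $\Omega$ from left to right, with the elements of $T$ as closing brackets and the other elements as opening brackets. Then every $t\in T$ is matched with an element $l(t)<t$ of $\Omega\setminus T$. The number of pairs with $l(t)\leq b<t$ is the number of unmatched closing brackets in the part of the word after $b$, which is $\delta_b(T)$. It follows that
\[
\nu_{ab}\bigl(A_0\cup T,\ C_0\cup l(T)\bigr)=\nu_{ab}(T)+\delta_b(T)\leq r_{ab}.
\]
So the coordinate point of the disjoint sets $A_0\cup T$ and $C_0\cup l(T)$ lies in $Z_s$.

Move this point by the element of $B$ that sends $e_t$ to $e_t+e_{l(t)}$ for $t\in T$ and fixes the other basis vectors. We obtain the point $z_T\in Z_s$ given by
\[
U=\langle e_i,\ e_t+e_{l(t)}\mid i\in A_0,\ t\in T\rangle,\qquad
W=\langle e_j^*,\ e_{l(t)}^*-e_t^*\mid j\in C_0,\ t\in T\rangle.
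\]
A basis element $\theta(y_{T'})$ is nonzero at $z_T$ if and only if $T'$ contains exactly one element of each pair $\{l(t),t\}$. This holds for $T'=T$, and it implies that $y_{T'}\geq y_T$. The matrix of values of the admissible $\theta(y_{T'})$ at the points $z_T$ is thus triangular with nonzero diagonal. This proves (ii).

\smallskip
By (i), an element of $R_s$ of the given weight is a linear combination of generators and admissible basis elements. By Lemma \ref{lem:gens} and (ii), the coefficients of the latter are zero.
\end{proof}

\subsection{Moves on coordinate flags}

We now consider several sizes $s$ at once. Let $\sigma$ be a nonempty set of positive integers whose largest element $m$ satisfies $2m\leq N$.
\begin{itemize}
\item $F_\sigma$ is the variety of families $(U_s,W_s)\in F_s$, indexed by $s\in\sigma$, in which $U_s$ and $W_s$ increase with $s$.
\item $Z_\sigma$ is the set of such families with $(U_s,W_s)\in Z_s$ for all $s\in\sigma$.
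\item A \emph{word} is a sequence $\omega=((a_1,c_1),\dots,(a_m,c_m))$ of pairs whose $2m$ entries are distinct elements of $[1,N]$.
\item $z_\omega\in F_\sigma$ is the family of coordinate points given by $A_s=\{a_1,\dots,a_s\}$ and $C_s=\{c_1,\dots,c_s\}$.
\item The word $\omega$ is \emph{realizable} if the matrix $\sum_{t}e_{a_t}\otimes e_{c_t}^*$ lies in $Y_r$.
\end{itemize}
The subspaces $U_s$ and $W_s^\perp$ together form a flag in $V$. So $F_\sigma$ is a partial flag variety, and each of its $B$-orbits contains a point $z_\omega$.

\begin{lemma}\label{lem:moves}
Every point of $Z_\sigma$ lies in the closure of $B\cdot z_\omega$ for some realizable word $\omega$.
\end{lemma}

\begin{proof}
Given a word and indices $a,b$, put $\chi_t=\nu_{ab}(\{a_t\},\{c_t\})\in\{-1,0,1\}$. Then
\[
\nu_s:=\nu_{ab}(A_s,C_s)=\chi_1+\dots+\chi_s,\qquad \nu_0=0.
\]
Call the word \emph{allowed} if $(A_s,C_s)$ is allowed for every $s\leq m$.

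First we show that each coordinate point of $Z_\sigma$ is $z_\omega$ for an allowed word $\omega$. The point determines $A_s$ and $C_s$ for $s\in\sigma$. Between two consecutive elements of $\sigma\cup\{0\}$, list the new indices $a_t$ in increasing order and the new indices $c_t$ in decreasing order. On each such block $\chi_t$ is nondecreasing in $t$. Hence $\nu_s$ takes its maximum at an end of the block, where it is at most $r_{ab}$.

Say that $t$ \emph{covers} $t'$ if $t<t'$, $a_t<a_{t'}$ and $c_t>c_{t'}$. Suppose that an allowed word $\omega$ has such a pair, and choose one with $t'-t$ minimal. Let $\omega'$ be obtained by exchanging $a_t$ and $a_{t'}$. We claim that $\omega'$ is allowed. If $t<i<t'$, then $t$ does not cover $i$ and $i$ does not cover $t'$. So one of the following holds:
\begin{equation}\label{eq:between}
a_i<a_t\ \text{ and }\ c_i<c_{t'},\qquad\text{or}\qquad a_i>a_{t'}\ \text{ and }\ c_i>c_t.
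\end{equation}
The exchange alters $\nu_s$ only when $t\leq s<t'$ and $a_t<a\leq a_{t'}$, and then it adds $1$. For such $s$ and $a$ there are two cases, in which all values refer to $\omega$.
\begin{itemize}
\item If $b\geq c_t$, then $\chi_{t'}=1$, and \eqref{eq:between} gives $\chi_i\geq0$ for $t<i<t'$. Hence $\nu_s+1\leq\nu_{t'}\leq r_{ab}$.
\item If $b<c_t$, then $\chi_t=-1$, and \eqref{eq:between} gives $\chi_i\leq0$ for $t<i<t'$. Hence $\nu_s+1\leq\nu_{t-1}\leq r_{ab}$.
\end{itemize}
This proves the claim.

Let $g_u\in B$ send $e_{a_{t'}}$ to $e_{a_{t'}}+ue_{a_t}$ and fix the other basis vectors. It fixes every $e_{c_i}^*$, and $g_uz_{\omega'}$ tends to $z_\omega$ as $u\to\infty$. So $z_\omega$ lies in the closure of $B\cdot z_{\omega'}$.

Each move increases $(a_1,\dots,a_m)$ lexicographically. After finitely many moves we therefore reach an allowed word in which no index covers another. This word is realizable. Indeed, if $t<t'$, $\chi_t=-1$ and $\chi_{t'}=1$, then $t$ covers $t'$. So, for any $a,b$, all the values $+1$ precede all the values $-1$. The number of indices $t$ with $\chi_t=1$ then equals some $\nu_s$, and it is at most $r_{ab}$. This number is the rank of the $(a,b)$ corner of $\sum_te_{a_t}\otimes e_{c_t}^*$. The square of this matrix is zero because the entries of a word are distinct.
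\end{proof}

\subsection{Sections vanishing on unions of Schubert varieties}

In this subsection $k$ has positive characteristic. Let $\Fl$ be the variety of complete flags in $V$, and let $E^0$ be the standard flag. We use the following results on Frobenius splitting from Brion--Kumar \cite{BrionKumar}.
\begin{enumerate}[(F1)]
\item For every $n$, the variety $\Fl^n$ has a splitting that is compatible with all the subvarieties
\[
\{(E^1,\dots,E^n)\mid (E^{i-1},E^i)\in O_i\text{ for }1\leq i\leq n\},
\]
where each $O_i$ is the closure of a $GL_N$-orbit in $\Fl\times\Fl$ \cite[Theorem 2.3.10]{BrionKumar}.
\item Unions and scheme-theoretic intersections of compatibly split subschemes are compatibly split, and hence reduced \cite[Proposition 1.2.1]{BrionKumar}. If $\pi$ is a morphism of projective varieties with $\pi_*\mathcal{O}=\mathcal{O}$, then a splitting of the source induces a splitting of the target, compatible with the images of the compatibly split subschemes \cite[Lemma 1.1.8]{BrionKumar}.
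\item If $Z$ is compatibly split in a projective variety and $\LL$ is ample, then $H^1(\mathcal{I}_Z\otimes\LL)=0$ \cite[Theorem 1.2.8]{BrionKumar}.
\end{enumerate}

Let $\Phi$ be $\Fl$ or $\Fl\times\Fl$. A globally generated line bundle $\LL$ on $\Phi$ is the pullback of an ample bundle, with the same sections, along a projection $\Phi\to\Phi_\LL$ onto a partial flag variety or a product of two of them. We call a subset of $\Phi$ \emph{$\LL$-saturated} if it is a union of fibers of this projection. The next lemma is a form of Ramanathan's argument \cite{Ramanathan}.

\begin{lemma}\label{lem:split}
For $1\leq i\leq q$, let $\LL_i$ and $\LL\otimes\LL_i^{-1}$ be globally generated line bundles on $\Phi$, and let $\Gamma_i\subseteq\Phi$ be closed and $\LL_i$-saturated. Assume that $\Phi\times\Phi$ has a splitting compatible with the diagonal and with all the $\Gamma_i\times\Phi$. Then every section of $\LL$ that vanishes on $\Gamma_1\cap\dots\cap\Gamma_q$ lies in
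\[
\sum_i H^0(\mathcal{I}_{\Gamma_i}\otimes\LL_i)\cdot H^0(\LL\otimes\LL_i^{-1}).
\]
\end{lemma}

\begin{proof}
Each $\Gamma_i$ is also $\LL$-saturated, and by (F2) the images of the $\Gamma_i$ in $\Phi_\LL$ are compatibly split. For compatibly split $Z,Z'\subseteq\Phi_\LL$, the intersection is reduced, and we have an exact sequence
\[
0\to\mathcal{I}_{Z\cup Z'}\to\mathcal{I}_Z\oplus\mathcal{I}_{Z'}\to\mathcal{I}_{Z\cap Z'}\to0.
\]
By (F3) and induction on $q$, the given section is a sum of sections $f_i$ with $f_i$ vanishing on $\Gamma_i$.

Fix $i$ and put $\LL'=\LL\otimes\LL_i^{-1}$. In $\Phi_{\LL_i}\times\Phi_{\LL'}$, the image of the diagonal is a copy of $\Phi_\LL$. The image of $\Gamma_i\times\Phi$ has the form $\Gamma\times\Phi_{\LL'}$. Both are compatibly split, so their intersection is reduced, and $f_i$ vanishes on it. Hence $f_i$ extends by zero to their union. By (F3) it extends further to a section of the ample bundle $\LL_i\boxtimes\LL'$ that vanishes on $\Gamma\times\Phi_{\LL'}$. Such a section lies in $H^0(\mathcal{I}_{\Gamma_i}\otimes\LL_i)\otimes H^0(\LL')$, and restricting it to the diagonal gives the result.
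\end{proof}

The diagonal is compatibly split for both choices of $\Phi$. For $\Phi=\Fl\times\Fl$, write a point of $\Phi\times\Phi$ as $((E,E'),(G,G'))$ and apply (F1) in the order
\begin{equation}\label{eq:order}
(G,\,E,\,E',\,G').
\end{equation}
The case $q=1$, $\Gamma_1=\emptyset$ of the lemma then recovers the fact that multiplication of sections of globally generated line bundles on $\Phi$ is surjective.

For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\neq0$, with $\lambda_{N+1}=0$, we set some more notation.
\begin{itemize}
\item $\rho_s\colon\Fl\times\Fl\to\Gr_s(V)\times\Gr_s(V^*)$ sends $(E,E')$ to $(E_s,(E'_{N-s})^\perp)$.
\item $\MM_s=\rho_s^*\,\mathcal{O}(1,1)$, so that $H^0(\MM_s)=M_s$.
\item $\MM^\lambda=\bigotimes_s\MM_s^{\lambda_s-\lambda_{s+1}}$ and $\sigma(\lambda)=\{s\mid\lambda_s>\lambda_{s+1}\}$.
\end{itemize}

\begin{proposition}\label{prop:sections}
A section of $\MM^\lambda$ that vanishes on $\bigcap_{s\in\sigma(\lambda)}\rho_s^{-1}(Z_s)$ lies in
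\[
\sum_{s\in\sigma(\lambda)}R_s\cdot H^0(\MM^\lambda\otimes\MM_s^{-1}).
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be the section, $\sigma=\sigma(\lambda)$ and $m=\max\sigma$. If $2m>N$, then $R_m=M_m$, and the claim follows from the surjectivity of multiplication. Assume that $2m\leq N$.

We first restrict to the diagonal $\Fl\subseteq\Fl\times\Fl$. It meets $\rho_s^{-1}(Z_s)$ in a union $\Gamma_s$ of Schubert varieties, which is saturated for $\MM_s|_\Fl$. By (F1) with $n=2$ and (F2), Lemma \ref{lem:split} applies. So $\varphi|_\Fl$ is a sum of products $\psi\psi'$, where $\psi$ is a section of some $\MM_s|_\Fl$ vanishing on $\Gamma_s$, and $\psi'$ is a section of $(\MM^\lambda\otimes\MM_s^{-1})|_\Fl$. By the surjectivity of multiplication on $\Fl$, both factors extend to $\Fl\times\Fl$. The extension of $\psi$ lies in $R_s$, because $\rho_s$ maps $\Gamma_s$ onto $Z_s$. After subtracting these products, we may assume that $\varphi$ vanishes on the diagonal.

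Let $\Gamma=\rho_m^{-1}(F_m)=\{(E,E')\mid E_m\subseteq E'_{N-m}\}$. The section $\varphi$ is pulled back along $(\rho_s)_{s\in\sigma}$, and this map sends both $\Gamma$ and the diagonal onto $F_\sigma$. Hence $\varphi$ vanishes on $\Gamma$. The set $\Gamma$ is closed, $GL_N$-stable and $\MM_m$-saturated. Therefore (F1), in the order \eqref{eq:order}, allows us to apply Lemma \ref{lem:split} to $\Phi=\Fl\times\Fl$ and $\Gamma$. It gives
\[
\varphi\in H^0(\mathcal{I}_\Gamma\otimes\MM_m)\cdot H^0(\MM^\lambda\otimes\MM_m^{-1}),
\]
and the first factor is contained in $R_m$.
\end{proof}

\subsection{Shapes of products of minors and proof of first main result}

The \emph{shape} of a product of minors is the partition $\lambda$ in which $\lambda_t$ is the number of factors of size at least $t$. We order the partitions of a given integer lexicographically.
\begin{itemize}
\item $S_{\leq\lambda}$ is the span of the products of minors of degree $|\lambda|$ and shape at most $\lambda$.
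\item $S_{<\lambda}$ is the span of those of shape less than $\lambda$.
\end{itemize}
Every form of degree $d$ lies in $S_{\leq(d)}$.

Let $u_1,\dots,u_N$ and $w_1,\dots,w_N$ be bases of $V$ and $V^*$, and let $\zeta_1,\dots,\zeta_N$ be variables. Evaluate a minor $[A|C]$ of size $s$ at $\sum_t\zeta_t\,u_t\otimes w_t$. By \eqref{eq:CB}, the lexicographically largest monomial that can occur is $\zeta_1\cdots\zeta_s$. Its coefficient is $p_A(u_1,\dots,u_s)\,p_C(w_1,\dots,w_s)$. So for $f\in S_{\leq\lambda}$, the coefficient of $\zeta^\lambda$ in $f(\sum_t\zeta_t\,u_t\otimes w_t)$ is a section of $\MM^\lambda$. We call it the \emph{symbol} of $f$. The symbol of a product of shape $\lambda$ is the product of the corresponding sections, and the symbol is zero on $S_{<\lambda}$.

By the straightening law, a product of minors of shape $\lambda$ is a linear combination of standard bitableaux of shape at most $\lambda$, and the standard bitableaux of shape $\lambda$ have linearly independent symbols. See \cite{DEP} or \cite[Section 11]{BrunsVetter}, where the transposed partition is called the shape. It follows that
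\begin{equation}\label{eq:kernel}
\text{an element of $S_{\leq\lambda}$ with symbol zero lies in $S_{<\lambda}$.}
\end{equation}

We can now answer Question \ref{q3}.

\begin{theorem}\label{thm:main1}
For every rank array $r$, the ideal of all polynomials vanishing on $Y_r$ is $J_r$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:vanish} and \ref{lem:gens}, the ideal $J_r$ vanishes on $Y_r$. Since $I_r\subseteq J_r$, its zero set is exactly $Y_r$, in every characteristic.

Assume first that $k$ has positive characteristic. The set $Y_r$ is a cone containing $0$. So it suffices to show that every $f\in S_{\leq\lambda}$ vanishing on $Y_r$ lies in $J_r$, for $\lambda\neq0$. We fix $|\lambda|$ and use induction on $\lambda$. Let $\varphi$ be the symbol of $f$, and put $\sigma=\sigma(\lambda)$ and $m=\max\sigma$.

We claim that $\varphi$ vanishes on $\bigcap_{s\in\sigma}\rho_s^{-1}(Z_s)$. If $2m>N$, this set is empty. Otherwise it is the preimage of $Z_\sigma$, and we may regard $\varphi$ as a section on $F_\sigma$. Let $\omega$ be a realizable word and $g\in B$. For all values of $\zeta_1,\dots,\zeta_m$ we have
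\[
\sum_{t=1}^m\zeta_t\,(ge_{a_t})\otimes(e_{c_t}^*\circ g^{-1})\in Y_r.
\]
So $f$ vanishes identically on this family. Since $\lambda$ has $m$ nonzero parts, the coefficient of $\zeta^\lambda$ here is the value of $\varphi$ at $gz_\omega$. Thus $\varphi$ vanishes on $B\cdot z_\omega$, and the claim follows from Lemma \ref{lem:moves}.

By Proposition \ref{prop:sections} and the surjectivity of multiplication, $\varphi$ is a sum of products of sections of the bundles $\MM_s$, and each product has a factor in some $R_s$. Form the same sum of products in $S$. We get an element $f'\in S_{\leq\lambda}$ with symbol $\varphi$, and $f'\in J_r$ by Proposition \ref{prop:linear}. The difference $f-f'$ vanishes on $Y_r$, and it lies in $S_{<\lambda}$ by \eqref{eq:kernel}. If $\lambda$ is the smallest shape, the difference is zero. Otherwise it lies in $J_r$ by induction. Hence $f\in J_r$.

It remains to treat characteristic zero. The generators have integer coefficients, and their list does not depend on $k$. They define a scheme of finite type over $\mathbb{Z}$, and we have shown that all its closed fibers are geometrically reduced. The set of points of $\operatorname{Spec}\mathbb{Z}$ with geometrically reduced fiber is constructible \cite[Th\'eor\`eme 9.7.7]{EGA}, so it contains the generic point. Thus $J_r$ is radical in characteristic zero as well, and its zero set is $Y_r$.
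\end{proof}

\subsection{Triangular arrays and proof of second main result}

We return to Questions \ref{q1} and \ref{q2}.

\begin{theorem}\label{thm:main2}
For every triangular rank array $r$, the ideal $I_r$ is radical. In particular, if $P$ is a square-zero upper triangular matrix, then the prime ideal of the closure of its $B$-orbit is generated by the entries of $X^2$ and the minors of size $\rank P^{ab}+1$ of $X^{ab}$, for $1\leq a,b\leq N$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:reduction} and \ref{thm:main1}, the ideal $I_r=J_r$ is the ideal of $Y_r$. For $r=r(P)$, the set $Y_r$ is the closure of the orbit of $P$ by \cite{Melnikov2006,Rothbach}. It is irreducible because $B$ is connected.
\end{proof}

The closure of an orbital variety of nilpotent order two is irreducible and is a finite union of $B$-orbits. It is therefore an orbit closure, and Theorem \ref{thm:main2} gives its ideal. We record three further consequences.

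\begin{corollary}\label{cor}
The following schemes are reduced:
\begin{enumerate}[\rm(a)]
\item the scheme of strictly upper triangular matrices with $X^2=0$;
\item every scheme-theoretic intersection of varieties of the form $Y_r$;
\item the scheme-theoretic Springer fiber over every square-zero matrix $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{thm:main2} with $r_{ab}=N$ for $a<b$. For (b), note that each generator is specified by an inequality involving a single pair $(a,b)$. So $J_r+J_{r'}=J_{\min(r,r')}$, and Theorem \ref{thm:main1} applies.

For (c), let $O$ be the $GL_N$-conjugacy class of $P$ and $\mathfrak{n}$ the space of strictly upper triangular matrices. Let $r$ be the triangular array with $r_{ab}=\rank P$ for $a<b$. The ideal of the scheme $\overline{O}\cap\mathfrak{n}$ contains $I_r$ and has the same zero set, so it equals $I_r$. Hence the open subscheme $O\cap\mathfrak{n}$ is reduced. The map $GL_N\to O$ given by $g\mapsto g^{-1}Pg$ is smooth, so the preimage of $O\cap\mathfrak{n}$ is reduced. This preimage is a principal $B$-bundle over the Springer fiber.
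\end{proof}

\section{Examples and problems}\label{sec:examples}

We begin with an instance of Theorem \ref{thm:main2}. Let $E_{ij}=e_i\otimes e_j^*$.

\begin{example}
Let $N=6$ and $P=E_{12}+E_{34}+E_{56}$. Then $r_{23}=r_{45}=0$ and $r_{25}=1$. In the coordinate ring of the strictly upper triangular matrices, the prime ideal of the orbit closure is generated by $x_{23}$, $x_{45}$ and the six quadrics
\begin{gather*}
x_{12}x_{24}+x_{13}x_{34},\qquad x_{12}x_{25}+x_{13}x_{35},\\
x_{24}x_{46}+x_{25}x_{56},\qquad x_{34}x_{46}+x_{35}x_{56},\\
x_{12}x_{26}+x_{13}x_{36}+x_{14}x_{46}+x_{15}x_{56},\qquad x_{24}x_{35}-x_{25}x_{34}.
\end{gather*}
\end{example}

One might hope that for a general array it is enough to add to $I_r$ the coefficients of the characteristic polynomial, as in \cite{Strickland}. This is not so.

\begin{example}
Let $N=4$ and $r_{32}=0$, and let all other $r_{ab}$ with $b\geq1$ be $4$. Then $Y_r$ consists of the block upper triangular square-zero matrices with blocks of size $2$. The linear form $x_{33}+x_{44}$ is a generator of type (II), with $(a,b)=(3,2)$, $A=C=\emptyset$, $K=\{3,4\}$ and $h=1$. It is not a linear combination of $\tr X$ and the entries of $X^{32}$.
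\end{example}

In the triangular case, Theorem \ref{thm:main2} does not extend to unions of the varieties defined by rank conditions alone.

\begin{example}
Among the strictly upper triangular $4\times4$ matrices, consider the radical ideal
\[
(x_{23},\,x_{12}x_{34})=(x_{23},\,x_{12})\cap(x_{23},\,x_{34}).
\]
Each of the two components is defined by rank conditions on the $X^{ab}$. Adding the entries of $X^2$ gives the ideal $(x_{23},\,x_{12}x_{34},\,x_{12}x_{24}+x_{13}x_{34})$. It contains $(x_{13}x_{34})^2$, but it does not contain $x_{13}x_{34}$.
\end{example}

We close with two problems. Our proof degenerates $Y_r$ by means of shapes, and it uses no monomial order on $S$.

\begin{question}
Is there a monomial order for which every $I_r$ with $r$ triangular has a squarefree initial ideal?
\end{question}

A Borel subgroup of any simple complex group has finitely many orbits on the nilpotent elements of height two, see \cite{BenderPerrin}. The argument of Lemma \ref{lem:split} works for all flag varieties, whereas Proposition \ref{prop:linear} and Lemma \ref{lem:moves} use the combinatorics of $GL_N$.

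\begin{question}
What is the analogue of Theorem \ref{thm:main1} for the nilpotent elements of height two in the other simple Lie algebras?
\end{question}

\end{document}
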